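\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\tF}{\widetilde F}
\newcommand{\tG}{\widetilde G}
\newcommand{\bX}{\bar X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\title[Bridges and the stochastic Newton equation]{Bridges and the stochastic Newton equation. Reciprocal classes as solutions of second order equations}
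\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krener proposed to describe a reciprocal class by a Newton equation, which prescribes the mean acceleration given the past and the future. We find all the solutions of this equation in $\R^d$ under a Kolmogorov moment condition. The equation alone forces the noise to be Brownian and the force to be Lagrangian in the noisy directions, and its solutions are mixtures of Feynman--Kac bridges. We also characterize by second order equations the bridges of Markov counting processes and of elliptic diffusions on compact manifolds.
\end{abstract}

\keywords{Reciprocal class; stochastic Newton equation; duality formula; harness}
\maketitle
\tableofcontents

\section*{Introduction}

The reciprocal class of a Markov process is the set of all mixtures of its bridges. This notion comes from the works of Schr\"odinger \cite{Sch31}, Bernstein \cite{Ber32} and Jamison \cite{Jam74}. The elements of a class are Markov fields in time, but most of them are not Markov processes. Krener \cite{Kre88} proposed to describe them by a second order equation, the \emph{Newton equation}
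$$
E\Big(\frac{X_{t+h}-2X_t+X_{t-h}}{h^2}\,\Big|\,X_r,\ |r-t|\ge h\Big)=F+G\,\frac{X_{t+h}-X_{t-h}}{2h}+o(1).
$$
The bridges of a Brownian diffusion satisfy such an equation \cite{Thi93,LK93,Kre97}, in which the fields $F$ and $G$ are the reciprocal invariants of Clark \cite{Cla91}.

The basic question of this theory is the converse one: does the equation determine the bridges, as a martingale problem determines a Markov process? To our knowledge, the answer was known only for Gaussian processes \cite{KFL91} and for processes assumed in advance to have the bridges of a smooth diffusion \cite{Cla91,Kre97}. For the exact equation without force, there is also Williams' theorem on continuous harnesses \cite{Wil73}, see \cite{MY05}. R\oe lly and Thieullen \cite{RT02,RT05} characterized the class, among laws with finite entropy, by replacing the local equation with a duality formula on path space. Conforti, L\'eonard, Murr and R\oe lly \cite{CLMR} obtained a duality characterization for counting processes, which is the starting point of this article. Other jump processes are considered in \cite{CDPR,CL17}.

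We answer the question in three settings. The first section deals with counting processes. Theorem \ref{thm:count} shows that their reciprocal classes are characterized by a Newton equation whose friction coefficient is the invariant of \cite{CLMR}.

Our main result is Theorem \ref{thm:main}. For a general force $F+Gv$ in $\R^d$, it describes all the solutions whose increments satisfy $\|X_t-X_s\|_p\le C_p|t-s|^{1/2}$. They are not assumed to be reciprocal, to be semimartingales or to have a density, and no noise is prescribed. They turn out to be exactly the mixtures of Feynman--Kac bridges carried by moving affine subspaces on which $\ddot x=F+G\dot x$ is an Euler--Lagrange equation. The answer to Krener's question for Brownian diffusions (Corollary \ref{cor:krener}) is a special case. The theorem also shows that a force which is not Lagrangian admits no nondegenerate noise. This is a probabilistic counterpart of Feynman's derivation of the homogeneous Maxwell equations \cite{Dys90}.

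Finally, Theorem \ref{thm:manifold} treats variable diffusion coefficients. For an elliptic diffusion on a compact manifold, the conditional moments of order at most four, known up to $o(h^2)$, determine the bridges up to the weights of the homotopy classes. Here the reference diffusion is given, and the proof is of a different nature.

\section{The Newton equation and counting processes}

We define the equation and solve it for counting paths, where the argument is short.

\subsection*{Framework, definitions and notation}

Let $X=(X_t)_{0\le t\le1}$ be the canonical process and $Q$ a probability measure on the path space. We write $\|\cdot\|_p$ for the norm of $L^p(Q)$. All $\sigma$-fields are completed, and
$$\FF_t:=\sigma(X_r;\,r\le t),\qquad \FF_{s,u}:=\sigma(X_r;\,r\notin(s,u)).$$
For $0<h<t<1-h$, we call $(t-h,t+h)$ the \emph{window}. We set $E^{t,h}:=E_Q(\cdot\mid\FF_{t-h,t+h})$ and
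\begin{gather*}
\bX:=\tfrac12(X_{t+h}+X_{t-h}),\qquad \Delta X:=X_{t+h}-X_{t-h},\\
\Delta^2X:=X_{t+h}-2X_t+X_{t-h}.
\end{gather*}

\begin{definition}[Newton equation]\label{def:newton}
Let $F:[0,1]\times\R^d\to\R^d$ and $G:[0,1]\times\R^d\to\R^{d\times d}$. Put
$$
N_{t,h}:=\frac{\Delta^2X}{h^2}-F(t,\bX)-G(t,\bX)\frac{\Delta X}{2h},\qquad \e_h(t):=\|E^{t,h}N_{t,h}\|_1 .
$$
We say that $Q$ solves the Newton equation with force $(F,G)$ if $\int_h^{1-h}\e_h(t)\,dt\to0$ as $h\to0$.
\end{definition}

In this case, for uniformly bounded $\FF_{t-h,t+h}$-measurable variables $\Psi_{t,h}$,
\begin{equation}\label{eq:test}
\int_h^{1-h} E_Q(\Psi_{t,h}N_{t,h})\,dt\longrightarrow0 .
\end{equation}

\subsection*{Counting processes}

As in \cite{CLMR}, a counting path starts in $\Z$ and performs finitely many jumps of size $+1$, at times $0<T_1<\dots<T_n<1$. Let $\ell:[0,1]\times\Z\to(0,\infty)$ be bounded and $\mathcal C^1$ in time. Let $R_\ell^{xy}$ be the bridges of the Markov process with intensity $\ell$, and let
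$$\Xi_\ell(t,z):=\partial_t\log\ell(t,z)+\ell(t,z+1)-\ell(t,z)$$
be its reciprocal invariant. Differentiating the Girsanov density with respect to each jump time shows that, under $R_\ell^{xy}$, the $n=y-x$ jump times have a density proportional to
\begin{equation}\label{eq:dens}
\exp\Big(\sum_{j=1}^n\int_0^{t_j}\Xi_\ell(r,x+j-1)\,dr\Big),\qquad 0<t_1<\dots<t_n<1.
\end{equation}

\begin{theorem}\label{thm:count}
A law on counting paths is in the reciprocal class of $\ell$ if and only if each of its bridges solves the Newton equation with $F=0$ and $G(t,x)=\Xi_\ell(t,\lfloor x\rfloor)$.
\end{theorem}

\begin{proof}
Consider $R^{xy}_\ell$. If $\Delta X=0$, then $N_{t,h}=0$. The event $\Delta X=1$ has probability $O(h)$, and on it \eqref{eq:dens} gives $E^{t,h}\Delta^2X=\frac h2G(t,\bX)+o(h)$. The event $\Delta X\ge2$ has probability $O(h^2)$. On it the jump times in the window are uniform up to a density $1+O(h)$, so that $E^{t,h}N_{t,h}=O(1/h)$. Hence $\e_h\to0$ uniformly.

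Conversely, let $Q$ be a solution pinned at $(x,y)$. Take $\varphi$ smooth with compact support in the open simplex, and
$$\Psi_{t,h}=\1_{\{X_{t-h}=x+j-1,\ X_{t+h}=x+j\}}\,\varphi(T_1,\dots,T_{j-1},t,T_{j+1},\dots,T_n).$$
This variable is $\FF_{t-h,t+h}$-measurable. For small $h$, the integral $\int\Psi_{t,h}N_{t,h}\,dt$ equals
$$\int_{T_j-h}^{T_j+h}\varphi(T_1,\dots,t,\dots,T_n)\Big(\frac{\mathrm{sign}(T_j-t)}{h^2}-\frac{\Xi_\ell(t,x+j-1)}{2h}\Big)dt.$$
Thus \eqref{eq:test} yields $E_Q\big(\partial_j\varphi+\Xi_\ell(T_j,x+j-1)\varphi\big)=0$ for all $j$. The law of the jump times, divided by \eqref{eq:dens}, has a vanishing distributional gradient on the simplex. Therefore $Q=R_\ell^{xy}$.
\end{proof}

\section{Continuous solutions of the Newton equation}

We prove that a continuous solution is a semimartingale whose bracket obeys a differential equation. Then we derive a duality formula conditionally on this bracket, and we solve it at Theorem \ref{thm:main}.

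In this section the paths are continuous with values in $\R^d$. The fields $F$ and $G$ are smooth, $G$ and its derivatives are bounded, and $F$ and its derivatives grow at most linearly in $x$.

\begin{definition}
We say that $Q$ is \emph{diffusive} if for every $p<\infty$ we have $\|X_0\|_p<\infty$ and $\|X_t-X_s\|_p\le C_p|t-s|^{1/2}$ for all $s,t$.
\end{definition}

The symbol $O(\eta)$ denotes a variable whose $L^p$ norm is at most $C_p\eta$ for every $p<\infty$. The constants may depend on the test functions, but not on the window.

\subsection*{Lagrangian leaves and their bridges}

\begin{definition}[Leaf]\label{def:leaf}
Let $0\le m\le d$. Let $Y:[0,1]\to\R^d$ and $\sigma:[0,1]\to\R^{d\times m}$ be smooth, with $\sigma_t$ injective. The pair $(Y,\sigma)$ is a \emph{leaf} if there are smooth $A:[0,1]\times\R^m\to\R^m$ and $V:[0,1]\times\R^m\to\R$ such that, for every smooth curve $z$, the curve $x=Y+\sigma z$ satisfies
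$$\ddot x-F(t,x)-G(t,x)\dot x=\sigma_t\big(\ddot z-\tF(t,z)-\tG(t,z)\dot z\big),$$
where $\tF=\nabla V-\partial_tA$ and $\tG_{ij}=\partial_iA_j-\partial_jA_i$.

A \emph{bridge of the leaf} is the law of $Y+\sigma Z$ when $Z$ has a probability law proportional to $e^{-S}\,W$. Here $W$ is the law of a standard Brownian bridge between two points of $\R^m$, and
$$S:=\int_0^1A(t,Z_t)\cdot\circ dZ_t+\int_0^1V(t,Z_t)\,dt.$$
\end{definition}

In words, the moving space $Y_t+\sigma_t\R^m$ is invariant under the classical dynamics, which derives there from the Lagrangian $\frac12|\dot z|^2+A\cdot\dot z+V$. For $m=0$, the bridge is the Dirac mass at a classical solution.

Set $\Lambda(t,z):=F+G(\dot Y+\dot\sigma z)-\ddot\sigma z$, with $F$ and $G$ evaluated at $(t,Y_t+\sigma_tz)$. The identity in the definition amounts to
\begin{equation}\label{eq:leaf}
G\sigma-2\dot\sigma=\sigma\tG,\qquad \Lambda-\ddot Y=\sigma\tF .
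\end{equation}
So $\tF$ and $\tG$ obey the same growth conditions as $F$ and $G$. The form $A\cdot dz+V\,dt$ is unique up to an exact form, which does not affect the bridges. The formula of Poincar\'e's lemma lets us take
\begin{equation}\label{eq:gauge}
|A|+|\dv A|\le C(1+|z|),\qquad |V|\le C(1+|z|^2),
\end{equation}
with derivatives of polynomial growth.

When $X$ is a semimartingale and $u$ is adapted and Lipschitz with $u_0=u_1=0$, we put
$$\delta(u):=\int_0^1\dot u\cdot dX+\int_0^1u\cdot dI,\qquad dI:=F(t,X_t)\,dt+G(t,X_t)\circ dX_t.$$
The first integral is an It\^o integral. Suppose that $X=Y+\sigma Z$, where $Y$ and $\dot\sigma$ are deterministic and absolutely continuous, and let $k=\sigma^Tu$. Integration by parts gives
\begin{equation}\label{eq:delta}
\delta(u)=\int\dot k\cdot dZ+\int u\cdot(G\sigma-2\dot\sigma)\circ dZ+\int\big(\dot u\cdot\dot Y+u\cdot\Lambda(t,Z_t)\big)dt.
\end{equation}
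Under \eqref{eq:leaf} this becomes
\begin{equation}\label{eq:deltaleaf}
\delta(u)=\int\dot k\cdot dZ+J(k),\qquad J(k):=\int k\cdot(\tF\,dt+\tG\circ dZ).
\end{equation}
On a leaf we have $J(k)=\DD_kS$, where $\DD_k$ is the derivative along the translation of the path by $k$.

\subsection*{The noise of a solution}

We use twice the following standard fact. Let $1<p<\infty$, let $c$ be continuous, and let $X$ be adapted to a filtration $(\mathcal G_t)$ and continuous in $L^p$. If
\begin{equation}\label{eq:crit}
\|E(X_t-X_s\mid\mathcal G_s)\|_p\le\int_s^tc(r)\,dr\qquad\text{for all }s<t<1,
\end{equation}
then $X-\int b\,dt$ is a martingale for some adapted $b$ with $\|b_t\|_p\le c(t)$. Indeed, one takes for $b$ a weak limit of the conditional difference quotients along dyadic partitions.

\begin{lemma}\label{lem:drift}
Under a diffusive solution $Q$, we have $X=X_0+M+\int b\,dt$, where $M$ is a continuous martingale with bracket $\int a\,dt$. For all $p<\infty$, $\|b_t\|_p\le C_p(1-t)^{-1/2}$ and $\|a_t\|_p\le C_p$.
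\end{lemma}

\begin{proof}
Fix $t_0<1$. Put $\tau=1-t_0$, $n=\lfloor\tau/h\rfloor$, $t_i=t_0+ih$, $\xi_i=X_{t_i}-X_{t_{i-1}}$ and $G_i=G(t_i,X_{t_i})$. Then
$$h^2N_{t_i,h}=(1-\tfrac h2G_i)\xi_{i+1}-(1+\tfrac h2G_{i-1})\xi_i+O(h^2).$$
Define matrices by $\theta_1=\mathrm{Id}$ and $\theta_{i+1}(1+\frac h2G_i)=\theta_i(1-\frac h2G_i)$. They are uniformly bounded, $|\theta_{i+1}-\theta_i|\le Ch$, and $\theta_i$ is $\FF_{t_{i-1}}$-measurable. With $\zeta_i=\theta_i(1+\frac h2G_{i-1})\xi_i$ we obtain
$$\zeta_{i+1}-\zeta_i=h^2\theta_iN_{t_i,h}+O(h^2).$$
Let $\Psi$ be bounded and $\FF_{t_0}$-measurable, and let $q$ be conjugate to $p$. For $j\le n$,
$$|E_Q\Psi(\zeta_j-\zeta_1)|\le C_ph\|\Psi\|_q+C\|\Psi\|_\infty h^2\sum_{0<i<n}\e_h(t_i).$$
Summation by parts shows that $\sum_{j\le n}\zeta_j=O(\sqrt\tau)$. Moreover $\zeta_1=\xi_1+O(h^{3/2})$. Averaging over $j$ gives
$$h^{-1}|E_Q\Psi(X_{t_0+h}-X_{t_0})|\le C_p\|\Psi\|_q\tau^{-1/2}+C\|\Psi\|_\infty h\sum_{0<i<n}\e_h(t_0+ih).$$
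Take $\Psi$ measurable for $\FF_s$ and integrate over $t_0\in[s,t]$. The last term contributes at most $C\|\Psi\|_\infty\int\e_h$, which tends to $0$. This proves \eqref{eq:crit} with $c(r)=C_p(1-r)^{-1/2}$.

It follows that $M_t-M_s=O(\sqrt{t-s})$. By the Burkholder inequalities the bracket of $M$ is Lipschitz in every $L^p$, which gives the claim on $a$.
\end{proof}

The next lemma belongs to the calculus via regularization of Russo and Vallois \cite{RV93}. For a bounded function $g$ on $[-1,1]$, put $\xi^g_t:=\int_{t-h}^{t+h}g(\frac{r-t}h)\,dX_r$.

\begin{lemma}\label{lem:lln}
Let $Q$ be a diffusive solution. Let $f(t,x)$ be bounded and continuous, and zero for $t$ near $0$ and $1$. Then, in $L^2(Q)$,
\begin{equation}\label{eq:lln}
\frac1h\int f(t,X_{t-h})\,\xi_t^{g_1}\otimes\xi_t^{g_2}\,dt\longrightarrow\int_{-1}^1g_1g_2\ \int_0^1f(t,X_t)\,a_t\,dt.
\end{equation}
Moreover $\int u_t\cdot N_{t,h}\,dt\to-\delta(u)$ in $L^2(Q)$ for all $u\in\mathcal C_c^\infty((0,1),\R^d)$.
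\end{lemma}

\begin{proof}
By It\^o's formula and Lemma \ref{lem:drift},
$$\xi_t^{g_1}\otimes\xi_t^{g_2}=\int_{t-h}^{t+h}g_1g_2(\tfrac{r-t}h)\,a_r\,dr+m_t+O(h^{3/2}),$$
where $m_t=O(h)$ is $\FF_{t+h}$-measurable and centered given $\FF_{t-h}$. The variables $f(t,X_{t-h})m_t$ are orthogonal at time distances above $2h$. Their contribution has therefore an $L^2$ norm of order $\sqrt h$, and \eqref{eq:lln} follows from Fubini's theorem.

For the second claim, note that $h^{-2}\int u\cdot\Delta^2X\,dt\to\int\ddot u\cdot X\,dt$. Write
$$G(t,\bX)=G(t,X_{t-h})+\tfrac12\nabla G(t,X_{t-h})\Delta X+O(h).$$
The first term leads to the It\^o integral $\int u\cdot G\,dX$, by the stochastic Fubini theorem. The second one leads to the Stratonovich correction, by \eqref{eq:lln}.
\end{proof}

\begin{proposition}\label{prop:bracket}
Under a diffusive solution, $a$ has a $\mathcal C^1$ version on $[0,1]$, and
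\begin{equation}\label{eq:ode}
\dot a_t=\tfrac12\big(G(t,X_t)\,a_t+a_t\,G(t,X_t)^T\big).
\end{equation}
\end{proposition}

\begin{proof}
Call $\gamma_t$ the right-hand side and put $c_t=a_t-\int_0^t\gamma$. Let $u\in\mathcal C_c^\infty((s,r))$ be scalar, and let $\Psi$ be bounded and $\FF_{s,r}$-measurable. We may apply \eqref{eq:test} to $u_t\Psi\Delta X$, because $Q(|\Delta X|>1)$ decays faster than any power of $h$. The symmetric part of $\Delta^2X\otimes\Delta X$ is $q_t-q_{t-h}$, where $q_t=(X_{t+h}-X_t)^{\otimes2}$. Moving this difference onto $u$ and using \eqref{eq:lln}, we get $E_Q\Psi\int(\dot ua+u\gamma)\,dt=0$. Thus $t\mapsto E_Q(\Psi c_t)$ is almost everywhere constant on $(s,r)$.

Let $s<r$ be Lebesgue points of $t\mapsto a_t\in L^2(Q)$. Averages from inside $(s,r)$ give $E_Q(c_r-c_s\mid\FF_{s,r})=0$. Averages from outside show that $a_s$ and $a_r$ are $\FF_{s,r}$-measurable. Hence
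$$a_r-a_s=E_Q\Big(\int_s^r\gamma\,\Big|\,\FF_{s,r}\Big)=O(r-s).$$
So $c$, restricted to the Lebesgue points, is a martingale which is Lipschitz in $L^2$. Its increments being orthogonal, it is constant.
\end{proof}

By \eqref{eq:ode} we have $a_t=U_ta_0U_t^T$, where $\dot U=\frac12G(t,X_t)U$ and $U_0=\mathrm{Id}$. The rank of $a_t$ is thus constant in time. The orthogonal projection $\Pi_t$ on $\ker a_t$ is $\mathcal C^1$, with $|\dot\Pi|\le C$. We set
$$Y_t:=\Pi_tX_t,\qquad \JJ:=\sigma(a,Y,X_0,X_1).$$
Since $\int\Pi\,dM$ has zero bracket, $Y$ is absolutely continuous and $\dot Y=\dot\Pi X+\Pi b$.

\subsection*{Duality formula}

Let $\cS$ be the set of functionals $\varphi(\int f_1\cdot X\,dt,\dots,\int f_n\cdot X\,dt)$ with $\varphi\in\mathcal C_b^2$ and $f_j\in\mathcal C^1$. When $a=\mathrm{Id}$, the next formula is that of \cite{RT05}.

\begin{proposition}\label{prop:dual}
Under a diffusive solution, for all $\Phi\in\cS$ and $u\in\mathcal C_c^\infty((0,1),\R^d)$,
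\begin{equation}\label{eq:dual}
E_Q(\DD_{au}\Phi\mid\JJ)=E_Q(\Phi\,\delta(u)\mid\JJ).
\end{equation}
\end{proposition}

\begin{proof}
Put $\zeta=(X,Y,a)$ and consider more generally
$$\Phi=\varphi\Big(X_0,X_1,\int f_1\cdot\zeta\,dt,\dots,\int f_n\cdot\zeta\,dt\Big).$$
Let $f_j^X$ be the component of $f_j$ which multiplies $X$, and put $\nabla_t\Phi=\sum_j\partial_j\varphi\,f_j^X(t)$. Define $\Phi^{t,h}$ by replacing $\zeta$ on the window with its affine interpolation. The bracket on an interval depends only on the path in this interval, so $\Phi^{t,h}$ is $\FF_{t-h,t+h}$-measurable.

On the window, the increments of $Y$ and $a$ are $O(h)$. Also $\int_{t-h}^{t+h}(X_r-\bX)\,dr=-h\xi^{g_1}_t$ with $g_1(s)=s$. Therefore
$$\Phi^{t,h}=\Phi+h\,\nabla_t\Phi\cdot\xi_t^{g_1}+O(h^2).$$
On the other hand $N_{t,h}=h^{-2}\xi_t^{g_2}+O(h^{-1/2})$ with $g_2=\mathrm{sign}$, and $\int g_1g_2=1$. By \eqref{eq:test} and Lemma \ref{lem:lln},
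$$0=\lim_{h\to0}\int E_Q(\Phi^{t,h}u_t\cdot N_{t,h})\,dt=-E_Q(\Phi\delta(u))+E_Q\int\nabla_t\Phi\cdot a_tu_t\,dt.$$
Now take for $\Phi$ the product of an element of $\cS$ and a functional of $(X_0,X_1,Y,a)$ alone. The latter functionals generate $\JJ$.
\end{proof}

We recall how such a formula is integrated along a line, a classical argument for differentiable measures.

\begin{lemma}\label{lem:line}
Let $W$ be the law of a Brownian bridge $Z$, $\rho$ a probability density, $k\in\mathcal C_c^1((0,1),\R^m)$ and $\beta\in L^2(W)\cap L^1(\rho W)$. Assume that $E_W(\rho\,\DD_k\Phi)=E_W(\rho\,\Phi\beta)$ for all $\Phi\in\cS$. Put $\beta^\circ=\beta-\int\dot k\cdot dZ$. Then $W$-a.s.
$$\rho(Z+k)=\rho(Z)\exp\Big(-\int_0^1\beta^\circ(Z+rk)\,dr\Big).$$
\end{lemma}

\begin{proof}
We may assume $k\ne0$. Choose $f$ with $\int f\cdot k=1$, and put $\eta=\int f\cdot Z$ and $Z'=Z-\eta k$. Given $Z'$, the variable $\eta$ has under $W$ a Gaussian density $g$, whose logarithmic derivative is $-\int\dot k\cdot dZ$. Test functions $\psi(Z')\varphi(\eta)$ show that $(\rho g)'=-\beta\rho g$ as distributions on almost every line. By Fubini's theorem, $\beta$ is locally integrable on almost every line. It remains to solve this linear equation.
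\end{proof}

From now on $Q'$ is a typical value of the regular conditional law $Q(\cdot\mid\JJ)$. Under $Q'$, the functions $a$, $Y$ and the endpoints are deterministic. Formula \eqref{eq:dual} holds under $Q'$ for a countable dense set of $(\Phi,u)$. Since $\delta(u)=-\int(\ddot u\cdot X+\dot u\cdot I)\,dt$, it extends to all $\Phi\in\cS$ and all compactly supported $u$ with $\ddot u\in L^1$.

Let $m$ be the rank of $a$. Transport an orthonormal frame $e_0$ of the range of $a_0$ by $\dot e=-\dot\Pi e$, and put $\sigma=e(e^Tae)^{1/2}$. Then $\sigma\sigma^T=a$, and $\sigma$ is as regular as $a$. With $\sigma^+=(\sigma^T\sigma)^{-1}\sigma^T$ and $Z:=\sigma^+X$, we have $X=Y+\sigma Z$.

\begin{proposition}\label{prop:equiv}
The law of $Z$ under $Q'$ is equivalent to the law $W$ of the Brownian bridge with the same endpoints.
\end{proposition}

\begin{proof}
Let $\mathcal G_s=\FF_s\vee\JJ$. By \eqref{eq:dual}, $E_Q(\delta(u)\mid\mathcal G_s)=0$ when $u$ is supported in $(s,1)$. The bounds of Lemma \ref{lem:drift} extend this to Lipschitz $u$ vanishing on $[0,s]$ and at $1$. For $s<t<1$, take
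$$u_r=(1-r)\int_s^{t\wedge r}\frac{dv}{1-v},\qquad r\ge s,$$
in each coordinate direction. Then $0\le u\le t-s$ and $\int\dot u\,dX=\widehat X_t-\widehat X_s$, where $\widehat X_t=X_t-\int_0^t\frac{X_1-X_r}{1-r}\,dr$. Hence
$$\|E_Q(\widehat X_t-\widehat X_s\mid\mathcal G_s)\|_2\le\Big\|\int u\,dI\Big\|_2\le C(t-s).$$
By \eqref{eq:crit}, $\widehat X$ is a $(\mathcal G_t)$-martingale plus a square integrable drift. For harnesses this is the decomposition of \cite{MY05}.

The decomposition persists under $Q'$. As $\sigma^+$ is $\mathcal C^1$, L\'evy's theorem gives
$$dZ_t=\frac{Z_1-Z_t}{1-t}\,dt+dB_t+c_t\,dt,\qquad \int_0^1|c_t|^2dt<\infty,$$
with a Brownian motion $B$. The law of $B+\int c$ is absolutely continuous with respect to Wiener measure \cite[Thm.\,7.4]{LS01}. So the law of $Z$ is of the form $\rho W$.

Stochastic integrals are limits in probability of Riemann sums, so their versions under $Q$, $Q'$ and $W$ agree $Q'$-a.s. Lemma \ref{lem:line} applies with $k=\sigma^Tu$ and $\beta=\delta(u)$. It shows that $\{\rho>0\}$ is invariant under a dense subspace of Cameron--Martin translations. By the zero-one law \cite[Thm.\,2.5.2]{Bog98}, $\rho>0$ almost surely.
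\end{proof}

\subsection*{Classification of the solutions}

\begin{theorem}\label{thm:main}
A diffusive law $Q$ solves the Newton equation with force $(F,G)$ if and only if it is a mixture of bridges of leaves. In this case $Q(\cdot\mid\JJ)$ is almost surely a bridge of a leaf.
\end{theorem}

\begin{proof}
Let $Q$ be a diffusive solution. By Proposition \ref{prop:equiv}, identities which hold $Q'$-a.s.\ also hold $W$-a.s. Recall that $Z_t$ has full support for $0<t<1$.

\emph{Step 1: the moving space is smooth and invariant.}
Equation \eqref{eq:ode} holds with $X_t$ replaced by any point $Y_t+\sigma_tz$. The choice $z=0$ shows that $\dot a$, $\dot\Pi$ and $\dot\sigma$ are absolutely continuous. For general $z$ the equation reads
$$(G\sigma-2\dot\sigma)\sigma^T+\sigma(G\sigma-2\dot\sigma)^T=0.$$
Multiplying by $\Pi$, we see that $G\sigma-2\dot\sigma=\sigma\tG$ for some matrix $\tG(t,z)$. The same equation shows that $\tG$ is antisymmetric.

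Take $u=\Pi v$ with $v\in\mathcal C_c^\infty$. As $au=0$, formula \eqref{eq:dual} gives $\delta(u)=0$ almost surely. By \eqref{eq:delta}, this means that $w:=\Pi\dot Y$ satisfies $\dot w-\dot\Pi\dot Y=\Pi\Lambda(t,Z_t)$ in the sense of distributions. The left-hand side is deterministic. So for almost all $t$ and all $z$,
\begin{equation}\label{eq:normal}
\dot w=\dot\Pi\dot Y+\Pi\Lambda(t,z),\qquad \dot Y=\dot\Pi Y+w,
\end{equation}
the second identity being the derivative of $Y=\Pi Y$. In particular $w$ is continuous and $Y$ is $\mathcal C^1$ on $[0,1]$.

If $Y$ is $\mathcal C^j$, then $a$ and $\Pi$ are $\mathcal C^{j+1}$ by \eqref{eq:ode}, and $Y$ is $\mathcal C^{j+1}$ by \eqref{eq:normal} at $z=0$. Hence $Y$ and $\sigma$ are smooth. Now \eqref{eq:normal} says that $\Pi(\Lambda-\ddot Y)=0$. Thus \eqref{eq:leaf} holds for some smooth $\tF$, and so does \eqref{eq:deltaleaf}.

\emph{Step 2: the reduced force is Lagrangian.}
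By Lemma \ref{lem:line}, for every $k\in\mathcal C_c^\infty((0,1),\R^m)$,
\begin{equation}\label{eq:cocycle}
\log\rho(Z+k)-\log\rho(Z)=-\int_0^1J(k)(Z+rk)\,dr .
\end{equation}
So the map $(s,s')\mapsto\log\rho(Z+sk+s'k')-\log\rho(Z)$ takes values in $L^2(W)$. Its partial derivatives are $-J(k)$ and $-J(k')$ evaluated at $Z+sk+s'k'$, and they are $\mathcal C^1$ in $L^2(W)$. By the symmetry of second derivatives, $\DD_{k'}J(k)=\DD_kJ(k')$.

We expand this identity. Since $\tG$ is antisymmetric, the terms containing $\dot k$ or $\dot k'$ add up to $\int\tG_{il}\,d(k_ik'_l)$. Integrating them by parts gives
\begin{multline*}
\int k_ik'_l\,(\partial_l\tF_i-\partial_i\tF_l-\partial_t\tG_{il})\,dt\\
+\int k_ik'_l\,(\partial_l\tG_{ij}+\partial_i\tG_{jl}+\partial_j\tG_{li})\circ dZ^j=0 .
\end{multline*}
As $k$ and $k'$ are arbitrary, the corresponding indefinite integral is constant for each $(i,l)$. Its martingale part vanishes, and then so does its drift. Therefore
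\begin{equation}\label{eq:maxwell}
\partial_l\tG_{ij}+\partial_i\tG_{jl}+\partial_j\tG_{li}=0,\qquad \partial_t\tG_{il}=\partial_l\tF_i-\partial_i\tF_l .
\end{equation}
These equations say that $\frac12\tG_{ij}\,dz_i\wedge dz_j+\tF_i\,dz_i\wedge dt$ is closed. Poincar\'e's lemma provides $A$ and $V$, so $(Y,\sigma)$ is a leaf.

Since $J(k)=\DD_kS$, formula \eqref{eq:cocycle} shows that $\rho e^{S}$ is invariant under all translations $k\in\mathcal C_c^\infty$. By the zero-one law it is constant, and $Q'$ is a bridge of the leaf.

\smallskip
Let us prove the converse statement. Let $Q$ be a diffusive mixture of bridges of leaves. Write $\bar E$ for the conditional expectation given $\FF_{t-h,t+h}$ and the mixing variable. It is enough to show that $\bar EN_{t,h}=O(1)$ and that $\bar EN_{t,h}\to0$ in probability for each $t$.

Fix a leaf and an interval. Given the path outside this interval, the law of $Z$ inside is a Brownian bridge with a weight proportional to $e^{-S}$, the action being now computed on the interval. By \eqref{eq:gauge} and Fernique's theorem, this weight is in $L^4$ when the length of the interval is below a threshold which depends only on the leaf. Gaussian integration by parts and \eqref{eq:deltaleaf} then show that $\delta(u)$ is conditionally centered, for every adapted $u$ with bounded derivative which vanishes outside the interval.

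\emph{Step 3: boundedness.}
Let $\varphi$ be a Lipschitz function vanishing outside the window, such that $\dot\varphi$ and its total variation are bounded by an absolute constant. Solve $\dot\theta=-\theta G(r,X_r)$ with $\theta_{t-h}=\mathrm{Id}$, and take $u=\varphi\,\theta^Tv$ with $v\in\R^d$. The two It\^o integrals containing $G$ cancel, so that
$$\delta(u)=v\cdot\int\dot\varphi\,\theta\,dX+v\cdot\int\varphi\,\theta\,\big(F\,dr+\tfrac12\nabla G:d\langle X\rangle\big).$$
This variable is integrable, as one sees by integrating the first term by parts. The same holds for the pieces obtained by cutting $\varphi$ with a partition of unity. Hence $\bar E\delta(u)=0$ whatever the size of $h$.

The bracket over the window is $O(h)$ by Fatou's lemma, so the last term above is $O(h^2)$. The matrix $\theta_r-\mathrm{Id}+(r-t+h)G(t,\bX)$ is $O(h^{3/2})$ and its derivative is $O(h^{1/2})$. Consequently
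\begin{equation}\label{eq:bound}
\bar E\int\dot\varphi\,dX=G(t,\bX)\,\bar E\int(r-t+h)\dot\varphi\,dX+O(h^2).
\end{equation}
In particular the left-hand side is always $O(h^{3/2})$. Choose now $\varphi(r)=(h-|r-t|)_+$. Then $\int\dot\varphi\,dX=-\Delta^2X$, and on the window $(r-t+h)\dot\varphi=-\frac h2+h\dot\varphi_1$ with $\varphi_1$ of the same type as above. So \eqref{eq:bound} gives $\bar E\Delta^2X=\frac h2G(t,\bX)\Delta X+O(h^2)$, as required.

\emph{Step 4: convergence.}
By tightness we may fix the leaf and assume that $|\bX|\le K$ and $|\Delta X|\le K\sqrt h$. The conditional density of $Z$ with respect to the Brownian bridge on the window then tends to $1$ in $L^2$. In this step $O(\cdot)$ refers to that bridge.

With $\varphi(r)=(h-|r-t|)_+$ we have $\bar E\Delta^2X=\bar E\int\varphi\,dI$, and
\begin{multline*}
\int\varphi\,dI=h^2F(t,\bX)+G(t,\bX)\int\varphi\,dX\\
+\nabla G(t,\bX):\sigma_t^{\otimes2}\int\varphi\,(Z-\bar Z)\otimes\circ dZ+O(h^{5/2}).
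\end{multline*}
The identity $\bar E\delta(u)=0$ for $\dot u=\varphi-\frac h2$ gives $\bar E\int\varphi\,dX=\frac h2\Delta X+O(h^{5/2})$. The last integral in the display is $O(h^2)$. It changes sign under $Z_r\mapsto2\bar Z-Z_{2t-r}$, which preserves the Brownian bridge. Its $\bar E$-expectation is therefore $o(h^2)$, and $\bar EN_{t,h}\to0$.
\end{proof}

Krener's postulates also prescribe the variance of the second difference. We only need the weak form
\begin{equation}\label{eq:var}
\int_h^{1-h}\Big\|\frac1{2h}E^{t,h}(\Delta^2X)^{\otimes2}-\mathrm{Id}\Big\|_1dt\longrightarrow0 .
\end{equation}

\begin{corollary}\label{cor:krener}
\begin{enumerate}[(a)]
\item If a diffusive solution satisfies \eqref{eq:var}, then $G$ is antisymmetric and $(F,G)$ satisfies the Maxwell equations \eqref{eq:maxwell}.
\item Let $b(t,x)$ be smooth and bounded with all its derivatives. Put $F=\partial_tb+\frac12\nabla(|b|^2+\dv b)$ and $G_{ij}=\partial_jb_i-\partial_ib_j$. A diffusive law belongs to the reciprocal class of $dX=b\,dt+dB$ if and only if it solves the Newton equation and satisfies \eqref{eq:var}.
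\end{enumerate}
\end{corollary}

\begin{proof}
Test \eqref{eq:var} against $u_t\Phi^{t,h}$, where $u$ is scalar and $\Phi$ is a functional of $a$ alone, as in the proof of Proposition \ref{prop:dual}. By \eqref{eq:lln} we get $E_Q\Phi\int u\,(a-\mathrm{Id})\,dt=0$. Hence $a=\mathrm{Id}$, and the leaf is $(Y,\sigma)=(0,\mathrm{Id})$. This proves (a).

In case (b) we may take $A=-b$ and $V=\frac12(|b|^2+\dv b)$, so that $e^{-S}$ is the Girsanov density. The bridges of the leaf are then those of the diffusion. Diffusive mixtures of them satisfy \eqref{eq:var}, by the convergence of densities in Step 4.
\end{proof}

\begin{example}
\begin{enumerate}[(a)]
\item Let $F=G=0$. The diffusive solutions are mixtures of Brownian bridges with constant, possibly degenerate, covariance matrices. This is a form of Williams' theorem in which the harness identity is required only up to $o(h^2)$.
\item Let $d=2$, $G=0$ and $F(x)=(-x_2,x_1)$. Then $a$ is constant. Rank one is excluded because $\nabla F$ has no invariant line. Rank two is excluded because $\nabla F$ is not similar to a symmetric matrix. Every diffusive solution is therefore carried by classical trajectories.
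\item Let $d=1$. If $G$ depends on $x$, then \eqref{eq:ode} cannot hold on the whole line with $a>0$, and every diffusive solution is classical. In contrast, Theorem \ref{thm:count} provides counting solutions for state-dependent friction.
\end{enumerate}
\end{example}

\section{Diffusions on a compact manifold}

With a variable diffusion coefficient, translations of the path are no longer available. We convert the two-sided equation into an ordinary martingale problem for a process confined to a small ball. Then we patch the local results at Theorem \ref{thm:manifold}. For Newton laws satisfied by Markovian Bernstein processes on manifolds, see \cite{HZ23}.

\subsection*{The second order equation}

Let $M$ be a compact connected Riemannian manifold without boundary, with dimension $m$ and distance $d$. Let $L=\frac12\Delta_M+b\cdot\nabla$, where $b$ is a smooth vector field. We denote by $P_h$ its semigroup, by $p_h$ its transition density and by $R^{xy}$ its bridges.

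Fix $\iota>0$ smaller than the injectivity radius. By \cite[Thm.\,1.1]{Lud19}, for $d(x,z)\le\iota$,
\begin{equation}\label{eq:heat}
\log p_h(x,z)=-\frac m2\log(2\pi h)-\frac{d(x,z)^2}{2h}+w(h,x,z),
\end{equation}
where $w$ is smooth up to $h=0$. We also use the following classical facts. One has $p_h\le Ch^{-m/2}e^{-d^2/Ch}$ for $h\le1$. Away from the diagonal, $p_h$ and its derivatives are $O(h^\infty)$, that is, smaller than any power of $h$. The bridges have full support and depend continuously on their endpoints.

A law on continuous paths is \emph{diffusive} if $\|d(X_s,X_t)\|_p\le C_p|t-s|^{1/2}$ for all $p<\infty$. The bridges are diffusive uniformly in the endpoints, since each half has a bounded density with respect to the diffusion or its time reversal. Put
$$\mathsf B_h\varphi(x,y):=\frac1{p_{2h}(x,y)}\int\varphi(z)\,p_h(x,z)p_h(z,y)\,dz.$$

\begin{definition}
We say that $Q$ solves the second order equation of $L$ if, for all $\varphi\in\mathcal C^\infty(M)$,
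\begin{equation}\label{eq:second}
\frac1{h^2}\int_h^{1-h}\big\|E^{t,h}\varphi(X_t)-\mathsf B_h\varphi(X_{t-h},X_{t+h})\big\|_2\,dt\longrightarrow0 .
\end{equation}
\end{definition}

This equation is local. Indeed, Laplace's method and \eqref{eq:heat} expand $\mathsf B_h\varphi(x,y)$ in powers of $h$ and $\exp_x^{-1}y$. Only finitely many terms matter in \eqref{eq:second}, and their coefficients involve the derivatives at $x$ of $\varphi$, of the metric and of $b$. In flat space, linear $\varphi$ give the Newton equation.

We embed $M$ in a Euclidean space, and we shall use \eqref{eq:second} only for the monomials of degree at most four. From now on, $\e_h(t)$ is $h^{-2}$ times the sum over these monomials of the norms in \eqref{eq:second}.

\begin{lemma}\label{lem:taylor}
Let $Q$ be diffusive. Let $\Theta$ be an $\FF_{t-h,t+h}$-measurable random element of $\mathcal C^5(M)$, which is zero unless $d(X_{t-h},X_{t+h})\le\iota/2$. If $\mathsf B_h\Theta(X_{t-h},X_{t+h})=0$, then
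$$|E_Q\Theta(X_t)|\le C\,\big\|\,\|\Theta\|_{\mathcal C^5}\big\|_2\ h^2\big(\e_h(t)+\sqrt h\big).$$
\end{lemma}

\begin{proof}
Extend $\Theta$ to the ambient space and expand it at $x=X_{t-h}$. We get a polynomial of degree four whose coefficients are $\FF_{t-h,t+h}$-measurable and bounded by $C\|\Theta\|_{\mathcal C^5}$. It accounts for the term $\e_h(t)$. The remainder is at most $C\|\Theta\|_{\mathcal C^5}d(x,\cdot)^5$. Its contribution under $Q$ is of order $h^{5/2}$. So is its contribution under $\mathsf B_h$, because \eqref{eq:heat} and the Gaussian bound give $\mathsf B_h(d(x,\cdot)^5)(x,y)\le C(h^{5/2}+d(x,y)^5)$.
\end{proof}

\subsection*{Variations of one step}

The following construction is a discrete form of the parallel variations of Bismut \cite{Bis84} and Driver \cite{Dri92}, in the spirit of \cite{AD99}. For $k\in T_xM$ and a vector field $Y$, put
$$\dd(k,Y)(z):=k\cdot\nabla_x\log p_h(x,z)+Y(z)\cdot\nabla_z\log p_h(x,z)+\dv Y(z).$$
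Let $k^\parallel(z)$ be the parallel transport of $k$ along the geodesic from $x$ to $z$. We write $\|\varphi\|$ for the $\mathcal C^{10}$ norm. In the rest of the article, $O(\cdot)$ denotes a pointwise bound.

\begin{lemma}\label{lem:fields}
For $x\in M$ and small $h$, there are vector fields $\mathsf Y[\varphi]$ and $\mathsf Tk$, linear in $\varphi\in\mathcal C^\infty(M)$ and $k\in T_xM$, and supported in $B(x,\iota/2)$. Their $\mathcal C^j$ norms are at most $C_j\|\varphi\|_{\mathcal C^{j+1}}$ and $C_j|k|$, and $|\mathsf Tk|\le(1+Ch)|k|$. When $\xi:=d(x,z)\le\iota/4$,
\begin{enumerate}[(a)]
\item $\mathsf Y[\varphi]=(\nabla\varphi(x))^\parallel+O(\xi\|\varphi\|)$, and $\mathsf Tk=k^\parallel+O(h|k|)$ in $\mathcal C^1$;
\item $\dd(0,h\mathsf Y[\varphi])(z)=P_h\varphi(x)-\varphi(z)+O\big(h(\xi+\sqrt h)\|\varphi\|\big)$;
\item $\dd(k,\mathsf Tk)(z)=O\big(h(\xi+\sqrt h)|k|\big)$.
\end{enumerate}
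Moreover
\begin{equation}\label{eq:commut}
P_h(\mathsf Tk\cdot\nabla\varphi)(x)=k\cdot\nabla(\varphi+hL\varphi)(x)+O(h^{3/2}|k|\,\|\varphi\|).
\end{equation}
\end{lemma}

\begin{proof}
All the objects below are multiplied by a cutoff which equals one on $B(x,\iota/3)$. In normal coordinates $v$ at $x$, let $\mathsf Y[\varphi]$ have components $\int_0^1\partial_i\varphi(sv)\,ds$. Its action on $\frac12d(x,\cdot)^2=\frac12|v|^2$ is $\varphi(z)-\varphi(x)$. By \eqref{eq:heat},
\begin{align*}
\dd(0,h\mathsf Y[\varphi])&=\varphi(x)-\varphi(z)+h\big(\mathsf Y[\varphi]\cdot\nabla_zw+\dv\mathsf Y[\varphi]\big)\\
&=c-\varphi(z)+O(h\xi\|\varphi\|),
\end{align*}
where $c$ does not depend on $z$. Now $\int\dd(k,Y)\,p_h(x,z)\,dz=0$ for all $k$ and $Y$, and the region $\xi>\iota/4$ contributes $O(h^\infty)$. This identifies $c$ and proves (b).

By the first variation formula, the terms of order $1/h$ cancel in $g_k:=\dd(k,k^\parallel)$. So $g_k$ is smooth uniformly in $h$. Put $\mathsf Tk=k^\parallel+h\mathsf Y[g_k]$. By the above computation, $\dd(k,\mathsf Tk)$ is a constant plus $O(h\xi|k|)$. The same integration gives (c), and (a) is clear.

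Finally, integration by parts gives
$$k\cdot\nabla P_h\varphi(x)=P_h\big(\mathsf Tk\cdot\nabla\varphi+\varphi\,\dd(k,\mathsf Tk)\big)(x).$$
Together with (c), this implies \eqref{eq:commut}.
\end{proof}

\subsection*{Paths confined to a small ball}

Choose $r<\iota$ so small that, for all $y$, the function $\varrho=\frac12d(\cdot,y)^2$ satisfies $\Hess\varrho\ge\frac{19}{20}$ on $B(y,r)$. The weight used in the next proof is a confined variant of the one defining the semiclassical bridge of Elworthy and Truman \cite{ET81}.

\begin{proposition}\label{prop:local}
Let $Q$ be a diffusive solution of \eqref{eq:second} and let $0\le s_0<s_1\le1$. Put
$$\Gamma=\{d(X_t,X_{s_1})<r\text{ for all }t\in[s_0,s_1]\}.$$
Almost surely, the conditional law of $X_{[s_0,s_1]}$ given $\FF_{s_0,s_1}$ agrees on $\Gamma$ with a multiple of the bridge of $L$ from $(s_0,X_{s_0})$ to $(s_1,X_{s_1})$.
\end{proposition}

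\begin{proof}
\emph{Step 1: reduction to a martingale problem.}
Put $y=X_{s_1}$, $\tau=s_1-t$ and $\varrho_0=r^2/2$. On $B(y,r)$, let $j=(1-\varrho/\varrho_0)^{-1}$ and $U=j\varrho$. Set $U=\infty$ elsewhere. Define
\begin{equation}\label{eq:V}
S=\frac U\tau,\qquad V=\tfrac12|\nabla S|^2-\partial_tS-LS+\frac m{2\tau}.
\end{equation}
We have $\nabla U=j^2\nabla\varrho$ and $\Hess U\ge\frac{19}{20}$, and
$$V=\frac{\varrho(j^4-j)}{\tau^2}+\frac{m/2-LU}\tau.$$
With $\omega=j\sqrt\varrho$, one checks that $\varrho(j^4-j)\ge\omega^4/\varrho_0$ and $|m/2-LU|\le Cj^3\sqrt\varrho\le C(\omega+\omega^3)$. Young's inequality then yields
\begin{equation}\label{eq:Vlow}
V\ge c\,U^4\tau^{-2}-C\tau^{-2/3}.
\end{equation}
Let $H$ be one plus the $\frac13$-H\"older seminorm of $X$. It has all moments, by Kolmogorov's criterion. Near $y$ we have $|V|\le C(\varrho^2/\tau^2+\sqrt\varrho/\tau)$, which is integrable along the path when $H<\infty$. Hence
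$$D:=\1_\Gamma\exp\Big(-\int_{s_0}^{s_1}V(t,X_t)\,dt\Big)$$
is bounded, and positive almost surely on $\Gamma$.

Fix $t^*\in(s_0,s_1)$ and $f\in\mathcal C^\infty(M)$. Let $\Psi$ be $\FF_{s_0,s_1}$-measurable with $|\Psi|\le1$, and zero unless $U\le\lambda_0$ on the support of $f$, for some fixed $\lambda_0$. We are going to prove that
\begin{equation}\label{eq:claim}
E_Q(\Psi D\,M^f)=0,
\end{equation}
where
$$M^f:=f(X_{t^*})-f(X_{s_0})-\int_{s_0}^{t^*}(Lf-\nabla S\cdot\nabla f)(t,X_t)\,dt .$$

This is sufficient. Apply \eqref{eq:claim} on the intervals $[s,s_1]$, $s\ge s_0$, including in $\Psi$ the bounded factor of $D$ which comes from $[s_0,s]$. We find that $D\cdot Q(\cdot\mid\FF_{s_0,s_1})$ is a multiple of a solution of the martingale problem for $L-\nabla S\cdot\nabla$. This solution starts from $X_{s_0}$ and stays in $B(y,r)$, where the coefficients are smooth, so it is unique. The proof of \eqref{eq:claim} uses the hypotheses only on $[s_0,s_1]$, so it also applies to every bridge of $L$ on this interval. Dividing by $D$ gives the proposition.

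\emph{Step 2: truncation.}
Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. For $\lambda>\lambda_0\vee1$, put
$$S_\lambda=\chi(U/\lambda)\,S,\qquad V_\lambda=\chi(U/\lambda)\,V+(1-\chi(U/\lambda))\lambda^4\tau^{-2}.$$
Let $V^0_\lambda$ be obtained from $S_\lambda$ by the second formula of \eqref{eq:V}. These functions are smooth on $M$. Since $j\le C\lambda$ on $\{U\le2\lambda\}$, we have
\begin{equation}\label{eq:trunc}
\begin{gathered}
\tau\Hess S_\lambda\ge\tfrac{19}{20}-C\lambda^3\1_{\{U\ge\lambda\}},\qquad
V_\lambda\ge c\,(U\wedge\lambda)^4\tau^{-2}-C\tau^{-2/3},\\
|\nabla(V^0_\lambda-V_\lambda)|\le C\lambda^{C}\tau^{-2}\1_{\{U\ge\lambda\}} .
\end{gathered}
\end{equation}
Constants without an index do not depend on $\lambda$. We also have $\|S_\lambda\|\le C_\lambda/\tau$ and
\begin{equation}\label{eq:neary}
|\nabla S_\lambda|\le C_\lambda\frac{d(\cdot,y)}\tau,\qquad|\nabla V_\lambda^0|\le C_\lambda\Big(\frac{d(\cdot,y)^3}{\tau^2}+\frac1\tau\Big).
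\end{equation}

\emph{Step 3: a discrete variation.}
By averaging, choose $t_0\in(s_0,s_0+h)$ so that the grid $t_i=t_0+ih$ satisfies $h\sum_{i\ge1}\e_h(t_i)\to0$. Put $\tau_i=s_1-t_i$, $x_i=X_{t_i}$, $S_i=S_\lambda(t_i,\cdot)$ and $f_i=\1_{\{t_i<t^*\}}f$. Let $n$ be the last index with $\tau_n\ge h^{3/5}$. Using the fields of Lemma \ref{lem:fields} at $x=x_i$, define $K_0=0$ and, for $i<n$,
$$\psi_i=\mathsf TK_i\cdot\nabla S_{i+1},\qquad \mathsf K_{i+1}=\mathsf TK_i+h\mathsf Y[f_i-\psi_i],\qquad K_{i+1}=\mathsf K_{i+1}(x_{i+1}).$$
The vector field $\mathsf K_{i+1}$ depends only on $x_0,\dots,x_i$ and $y$.

The event $\mathcal A=\{\max_{i\le n}d(x_i,x_{i+1})\le h^{2/5}\}$ has probability $1-O(h^\infty)$. We always have $|K_{i+1}|\le(1+C_\lambda h/\tau_i)|K_i|+Ch$, hence $|K_i|\le h^{-C_\lambda}$. So the complement of $\mathcal A$ is negligible in all the expectations below.

Note that $h/\tau_i\le h^{2/5}$ and that $\nabla k^\parallel$ vanishes at $x$. On $\mathcal A$, part (a) of the lemma therefore gives
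\begin{equation}\label{eq:Y}
\mathsf Y[f_i-\psi_i](x_{i+1})=\big(\nabla f_i-\Hess S_i\,K_i\big)^\parallel+O_\lambda\big(h^{2/5}(\|f_i\|+|K_i|/\tau_i)\big).
\end{equation}
Let $\kappa=\frac9{10}$. For $h$ small, depending on $\lambda$, this and \eqref{eq:trunc} imply
$$|K_{i+1}|\le\Big(1+Ch-\frac{\kappa h}{\tau_i}+\frac{C\lambda^3h}{\tau_i}\1_{\{U(x_i)\ge\lambda\}}\Big)|K_i|+Ch\1_{\{t_i<t^*\}}.$$
Consequently, on $\mathcal A$,
\begin{equation}\label{eq:K}
|K_i|\le C\tau_i^\kappa\,\mathcal E_h,\qquad \mathcal E_h:=\exp\Big(C\lambda^3\sum_{l<n}\frac h{\tau_l}\1_{\{U(x_l)\ge\lambda\}}\Big).
\end{equation}
The inequality $U(X_t)\ge\lambda$ forces $\tau\ge cH^{-3}$. Thus $\mathcal E_h\le C_\lambda H^{C_\lambda}$, and the $K_i$ are bounded in every $L^p(Q)$. Since the set of such times is closed,
$$\limsup_{h\to0}\mathcal E_h\le\mathcal E:=\exp\Big(C\lambda^3\int_{s_0}^{s_1}\1_{\{U(X_t)\ge\lambda\}}\frac{dt}\tau\Big).$$

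\emph{Step 4: its divergence.}
Put $\dd_i=\dd(K_i,\mathsf K_{i+1})(x_{i+1})$ and $\mu_i=K_i\cdot\nabla S_i(x_i)$. We work on $\mathcal A$, and $\approx$ means equality up to $O_\lambda(h^{7/5}(1+|K_i|\tau_i^{-2}))$. Functions without arguments are evaluated at $(t_i,x_i)$. By parts (b) and (c) of the lemma, by \eqref{eq:Y} and by \eqref{eq:commut} respectively,
\begin{align*}
\dd_i&\approx f_i+hLf_i-f_i(x_{i+1})+\psi_i(x_{i+1})-P_h\psi_i(x_i),\\
\psi_i(x_{i+1})&\approx\mu_{i+1}-h\nabla f_i\cdot\nabla S_\lambda+hK_i\cdot\nabla\big(\tfrac12|\nabla S_\lambda|^2\big),\\
P_h\psi_i(x_i)&\approx\mu_i+hK_i\cdot\nabla(\partial_tS_\lambda+LS_\lambda).
\end{align*}
By \eqref{eq:K}, the errors add up to at most $C_\lambda\mathcal E_hh^{2/5}\tau_n^{\kappa-1}\le C_\lambda\mathcal E_hh^{1/3}$. Hence
\begin{equation}\label{eq:sum}
\sum_{i<n}\dd_i=\mu_n-M_h^f+h\sum_{i<n}K_i\cdot\nabla V_\lambda^0+O_\lambda(\mathcal E_hh^{1/3}),
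\end{equation}
where $M^f_h=\sum_{i<n}\big(f_i(x_{i+1})-f_i-h(Lf_i-\nabla S_\lambda\cdot\nabla f_i)\big)$. Note that $\Psi M_h^f\to\Psi M^f$ boundedly.

\emph{Step 5: use of the equation.}
For $\eta>0$, put
$$\Phi=\Psi\exp\Big(-h\sum_{i\ge1:\,\tau_i\ge\eta}V_\lambda(t_i,x_i)\Big).$$
For $1\le i\le n$, regard $\Phi$ as a function of $z=x_i$, the other variables being frozen. Put
$$\Theta_i(z)=\dv(\Phi\mathsf K_i)(z)+\Phi\mathsf K_i(z)\cdot\nabla_z\log\big(p_h(x_{i-1},z)p_h(z,x_{i+1})\big)$$
if $d(x_{i-1},x_{i+1})\le\iota/2$, and $\Theta_i=0$ otherwise. The divergence theorem gives $\mathsf B_h\Theta_i(x_{i-1},x_{i+1})=0$. By \eqref{eq:heat}, $\|\Theta_i\|_{\mathcal C^5}\le C_{\lambda,\eta}(1+|K_{i-1}|)/h$. Lemma \ref{lem:taylor} and the choice of the grid show that $\sum_iE_Q\Theta_i(x_i)\to0$.

On $\mathcal A$ we have
$$\sum_{i=1}^n\Theta_i(x_i)=\Phi\Big(\sum_{i<n}\dd_i+K_n\cdot\nabla_x\log p_h(x_n,x_{n+1})-h\sum_{\tau_i\ge\eta}K_i\cdot\nabla V_\lambda\Big).$$
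We insert \eqref{eq:sum}, and we estimate three terms in $L^1(Q)$ by means of \eqref{eq:K}, \eqref{eq:neary} and \eqref{eq:heat}:
\begin{itemize}
\item $\mu_n$ is of order $\tau_n^{\kappa-1/2}$, which tends to $0$;
\item $K_n\cdot\nabla_x\log p_h$ is of order $\tau_n^\kappa h^{-1/2}$, that is $h^{1/25}$;
\item $h\sum_{\tau_i<\eta}K_i\cdot\nabla V_\lambda^0$ is at most $C_\lambda\eta^\kappa$.
\end{itemize}
Let $h\to0$ and then $\eta\to0$. By the last bound in \eqref{eq:trunc},
\begin{equation}\label{eq:last}
\Big|E_Q\big(\Psi e^{-\int V_\lambda}M^f\big)\Big|\le C\lambda^CE_Q\Big(e^{-\int V_\lambda}\,\mathcal E\int\1_{\{U\ge\lambda\}}\frac{dt}{\tau^2}\Big),
\end{equation}
the integrals being taken along the path over $[s_0,s_1]$.

\emph{Step 6: removing the truncation.}
Let $I_\lambda=\int(U\wedge\lambda)^4\tau^{-2}dt$. We have $e^{-\int V_\lambda}\le Ce^{-cI_\lambda}$ and $\log\mathcal E\le CI_\lambda/\lambda$. For large $\lambda$, the right-hand side of \eqref{eq:last} is thus at most
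$$C\lambda^CE_Q\big(e^{-cI_\lambda/2}\1_{\{\sup_tU(X_t)\ge\lambda\}}\big).$$
A path which reaches $\{U\ge\lambda\}$ and ends at $y$ crosses the shell $\{\lambda/2\le U\le\lambda\}$. The width of this shell is at least $c/\lambda$, so the crossing takes a time at least $c(\lambda H)^{-3}$. For such a path $I_\lambda\ge c\lambda H^{-3}$. As $H$ has all moments, the bound tends to $0$ when $\lambda\to\infty$. The same estimate shows that $e^{-\int V_\lambda}\to D$ boundedly. This proves \eqref{eq:claim}.
\end{proof}

\subsection*{Characterization of the reciprocal class}

\begin{theorem}\label{thm:manifold}
A diffusive law $Q$ solves the second order equation of $L$ if and only if it is a mixture of the measures $R^{xy}(\cdot\mid\alpha)$, where $x,y\in M$ and $\alpha$ is a homotopy class of paths from $x$ to $y$.

In particular, if $M$ is simply connected, the set of diffusive solutions is the reciprocal class of $L$.
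\end{theorem}

\begin{proof}
Let $Q$ be such a mixture. Given $\alpha$ and $\FF_{t-h,t+h}$, the path on the window is a bridge conditioned on a homotopy class. With probability $1-O(h^\infty)$ this path has diameter at most $h^{1/3}$, and the class is then that of the short geodesic. A bridge of duration $2h$ between points at distance at most $h^{1/3}$ leaves a ball of radius $\iota$ around them with probability $O(h^\infty)$. So the conditioning is negligible, and \eqref{eq:second} holds.

Conversely, let $Q$ be a diffusive solution. Almost every bridge $Q^{xy}$ satisfies the conclusion of Proposition \ref{prop:local} on all rational intervals. For $n\ge2$, write $x_i=X_{i/n}$ and consider the open set of paths
$$\Omega_n=\big\{d(X_t,x_i)<r/2\ \text{ for all }1\le i\le n\text{ and }t\in[\tfrac{i-1}n,\tfrac in]\big\}.$$
We study the restriction of $Q^{xy}$ to $\Omega_n$.

Apply the proposition to $[\frac{i-1}n,\frac in]$. Given the rest of the path, the $i$-th piece is a bridge conditioned to stay in $B(x_i,r/2)$. Hence, given $(x_i)_i$, the pieces are independent with these laws.

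Apply it now to $[\frac{i-1}n,\frac{i+1}n]$. Given the other grid points, $x_i$ has a density proportional to $q(x_{i-1},\cdot)\,q(\cdot,x_{i+1})$. Here $q(x',z)$ is $p_{1/n}(x',z)$ times the probability that the bridge from $x'$ to $z$ stays in $B(z,r/2)$. This function is positive and lower semicontinuous on $\{d<r/2\}$. Divide the law of $(x_1,\dots,x_{n-1})$ by $\prod_iq(x_{i-1},x_i)$. We get a locally finite measure on an open subset of $M^{n-1}$, whose conditional measures in each variable are multiples of the volume. Its distributional gradient vanishes, so it has a locally constant density.

The same description holds for $R^{xy}$, with a constant density. It follows that $Q^{xy}=c_nR^{xy}$ on $\Omega_n$, where $c_n$ is locally constant. The sets $\Omega_n$ cover the pinned path space. The functions $c_n$ agree on the overlaps, because $R^{xy}$ has full support. They define a locally constant function, which is constant on each homotopy class.
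\end{proof}

\begin{remark}
The homotopy classes cannot be dispensed with. On the circle, the Brownian loop conditioned on its winding number solves the equation and is not in the reciprocal class. The precision $o(h^2)$ cannot be weakened to $O(h^2)$ either. Already in flat space, by Theorem \ref{thm:main}, a change of the field $F$ changes the bridges and moves the conditional mean of $X_t$ only at order $h^2$.
\end{remark}

\end{document}
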